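\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Classification of the limit C*-algebras associated with
all homeomorphisms of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solel associated a generalized Bunce-Deddens algebra with an automorphism
of a C*-algebra and a supernatural number $\delta$, and classified the
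algebras that come from irrational rotations of the circle. We classify
the algebras that come from arbitrary automorphisms of $C(\TT)$, both up
to isomorphism and up to stable isomorphism. Except for Denjoy
homeomorphisms, two of them are isomorphic exactly when they have the same
$\delta$ and, for some $n$ dividing $\delta$, the $n$-th powers of the
homeomorphisms are flip conjugate. For Denjoy homeomorphisms we find an
explicit complete arithmetic invariant. It shows that the first criterion
is valid for all homeomorphisms if and only if every prime has finite
exponent in $\delta$.

\textbf{2020 Subject Classification} Primary: 46L35.
Secondary: 46L55, 46L80, 37E10.

\textbf{Key words:} Bunce-Deddens algebras, crossed products, circle
homeomorphisms, non-simple C*-algebras.
\end{abstract}

\section{Introduction}

Our aim is to decide when two generalized Bunce-Deddens algebras over the
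circle are isomorphic, with no assumption on the dynamics.

Let $\alpha$ be an automorphism of a unital C*-algebra $A$ and let
$n_1|n_2|\cdots$ be a strictly increasing sequence with supernatural number
$\delta$. Extending the construction of \cite{BD}, Solel \cite{So} used
periodic weighted creation operators to define a direct limit of the
algebras $M_{n_k}(A\times_{\alpha^{n_k}}\ZZ)$. He identified it with a
crossed product and determined when it is simple. If $A=C(\TT)$ then
$\alpha$ is given by a homeomorphism $h$, and we denote the limit by
$\cB_h(\delta)$. Let $Q(\delta)$ be the group of fractions whose
denominators divide $\delta$. Solel's classification theorem
\cite[Corollary 4.2]{So} says that, among rotations by irrational angles
$\theta$, a complete invariant consists of $\delta$ and of $\pm\theta$
modulo $Q(\delta)$.

Up to conjugacy, irrational rotations are the only homeomorphisms for which
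$\cB_h(\delta)$ is simple. Hence results on minimal systems, such as
Riedel's classification for rotations of compact groups \cite{Ri} or the
work of Lin and Matui on the product of the Cantor set and the circle
\cite{LM}, do not apply to any other $h$. The closest work in the
non-simple case is that of Putnam, Schmidt and Skau \cite{PSS}, who
classified the algebras $C(\TT)\times_h\ZZ$ of Denjoy homeomorphisms by
means of Markley's conjugacy invariants \cite{Ma}. Recently Bell \cite{Be}
extended their structure results, though not their classification, to free
actions of abelian groups on the circle.

Here we treat every $h$. Let $R(\delta)$ be the ring obtained from $\ZZ$ by
inverting the primes of infinite exponent in $\delta$. In
Section~\ref{prel} we define $R(\delta)$-equivalence of circle
homeomorphisms (Definition~\ref{equiv}). For Denjoy homeomorphisms it is a
condition on the numbers of orbits of wandering intervals and on the sums
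of their positions. For all others it is flip conjugacy. Our main result
(Theorem~\ref{main}) states that \emph{$\cB_h(\delta)$ and
$\cB_{h'}(\delta')$ are isomorphic if and only if $\delta=\delta'$ and
$h^n$ is $R(\delta)$-equivalent to $h'^n$ for some $n|\delta$}. Stable
isomorphism has the same description, with two exponents $n,n'$ that
satisfy $\delta/n=\delta'/n'$.

In Section~\ref{periodic} we assume that $h$ has periodic points, and
recover a power of $h$ from the ideals of the algebra and their $K_0$
groups. Section~\ref{denjoy} deals with Denjoy homeomorphisms. We start
from the analogue of the extension studied in \cite{PSS} and reduce the
problem to one about measures with values in a group
(Proposition~\ref{reduction}), which we then solve. The back-and-forth
argument used there is adapted from Akin's work on good measures
\cite{Ak}; see also \cite{Ka}.

In Section~\ref{class} we prove the main theorem and give examples. Solel's
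criterion turns out to hold for all real $\theta$. On the other hand, if
some prime has infinite exponent in $\delta$, then continuum many Denjoy
homeomorphisms, no two of which have flip conjugate positive powers, give
one and the same algebra (Corollary~\ref{rigid}).

\section{Preliminaries}\label{prel}

We write $\TT=\RR/\ZZ$, and $\cK$ for the compact operators on $\ell^2$.
The supernatural numbers $\delta,\delta'$ are infinite, and $n|\delta$
refers to a positive integer $n$. Note that
\begin{equation}\label{ring}
nQ(\delta)=Q(\delta/n),\qquad R(\delta/n)=R(\delta),\qquad
\bigcap_{n|\delta}Q(\delta/n)=R(\delta).
\end{equation}
The automorphisms of the group $Q(\delta)$ are the multiplications by units
of $R(\delta)$. For any unital subring $R$ of $\QQ$ we have
\begin{equation}\label{half}
(\lambda-1)/2\in R\qquad(\lambda\in R^\times),
\end{equation}
because either $1/2\in R$ or $\lambda$ is a quotient of odd integers that
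are units of $R$.

Homeomorphisms $h,h'$ are \emph{flip conjugate} if $h$ is conjugate to $h'$
or to $h'^{-1}$. We use the elementary theory of circle homeomorphisms
freely \cite[Chapter 11]{KH}. If $h$ reverses orientation, it has exactly
two fixed points. If it preserves orientation, it has a rotation number
$\rho(h)\in\TT$, which is rational exactly when $h$ has a periodic point.
Suppose that $\rho(h)=\theta+\ZZ$ is irrational. Then there is a continuous
monotone map $\pi:\TT\to\TT$ of degree one, unique up to an additive
constant, with $\pi\circ h=\pi+\theta$. Either $\pi$ is a homeomorphism, or
$h$ is not minimal and is called a \emph{Denjoy homeomorphism}.

For a Denjoy homeomorphism, let $W$ be the set of $w\in\RR$ for which
$\pi^{-1}(w+\ZZ)$ is a nondegenerate arc, and let $G_w$ be the interior of
this arc. The Cantor set $\Sigma=\TT\setminus\bigcup G_w$ is the unique
minimal set of every nonzero power of $h$, and all these powers have the
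same set $W$. The set $W$ is a nonempty countable union of cosets of
$L=\ZZ+\theta\ZZ$. Markley's theorem (\cite{Ma}, see also \cite{PSS}) says
that every such pair $(\theta,W)$ occurs, and that $\rho(h)$ and the
translation class of $W$ form a complete invariant for orientation
preserving conjugacy. So Denjoy homeomorphisms $h,h'$ are flip conjugate if
and only if $\rho(h')=\pm\rho(h)$ and $W'$ is a translate of $W$ or of
$-W$. Here and below, primes mark the objects attached to $h'$.

Let $R$ be a unital subring of $\QQ$ and put $H=R+\theta R$. For a coset
$v\in\RR/H$, let $m_W(v)\in\{0,1,\ldots,\infty\}$ be the number of cosets
of $L$ in $W\cap v$. If this number is finite, and $w_1,\ldots,w_m$
represent the cosets, put
\[
s_W(v)=\sum_{i=1}^m(w_i-\theta/2)\ \in\ \RR/(R+\theta\ZZ).
\]

\begin{definition}\label{equiv}
Homeomorphisms $h,h'$ of $\TT$ are \emph{$R$-equivalent} if they are flip
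conjugate, or if the following holds. Both are Denjoy homeomorphisms,
$\pm\rho(h')=\rho(h)=\theta+\ZZ$, and there are $c\in\RR$ and
$\lambda\in R^\times$ such that, for all $v\in\RR/H$,
\begin{align}
m_{W+c}(v)&=|\lambda|\,m_{W'}(\lambda v),\label{mult}\\
s_{W+c}(v)&=\sgn(\lambda)\,s_{W'}(\lambda v)
\quad\text{whenever }m_{W+c}(v)<\infty.\label{sum}
\end{align}
\end{definition}

The same $\theta$ is used on both sides. By (\ref{half}) and (\ref{mult}),
the condition is unchanged if $\theta$ is replaced by $\theta+1$ or by
$-\theta$. For $R=\ZZ$, (\ref{mult}) says that $W'=\pm(W+c)$. Thus
$\ZZ$-equivalence is flip conjugacy.

We turn to the algebras. Let $X=X_\delta=\varprojlim_{n|\delta}\ZZ/n\ZZ$.
By \cite[Theorem 3.4]{So},
\[
\cB_h(\delta)=C(X\times\TT)\times_\sigma\ZZ,\qquad
\sigma(x,y)=\sigma_h(x,y)=(x+1,h(y)),
\]
and the reader may take this as the definition. The action is free.
Therefore ideals correspond to open invariant sets, and the primitive ideal
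space is the quotient of $X\times\TT$ in which points with equal orbit
closures are identified \cite[Chapter 8]{Wi}. Also, every tracial state is
the composition of the canonical expectation with an invariant probability
measure \cite{KTT}.

\begin{lemma}\label{power}
Flip conjugate homeomorphisms give isomorphic algebras. For $n|\delta$ we
have $\cB_h(\delta)\cong M_n(\cB_{h^n}(\delta/n))$.
\end{lemma}
\begin{proof}
Conjugacy is clear, and $(x,y)\mapsto(-x,y)$ conjugates $\sigma_{h^{-1}}$
to $\sigma_h^{-1}$. The sets $(j+nX)\times\TT$, $0\le j<n$, form a clopen
partition that $\sigma$ permutes cyclically. So $\cB_h(\delta)$ is the
algebra of $n\times n$ matrices over $C(nX\times\TT)\times_{\sigma^n}\ZZ$.
Finally, multiplication by $n$ identifies $X_{\delta/n}$ with $nX$.
\end{proof}

For an open $h$-invariant set $V\subseteq\TT$, let $\cJ(V)$ be the ideal
$C_0(X\times V)\times_\sigma\ZZ$. The Pimsner-Voiculescu sequence
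\cite[10.2]{Bl} gives a natural map
\[
\partial:K_0(\cJ(V))\to K^1(X\times V).
\]
Its range is the group of $\sigma$-invariant elements, and its kernel is
the group of coinvariants of $K^0(X\times V)$. If $V\ne\TT$ then
$K^0(X\times V)=0$, so $\partial$ is injective. When $G$ is an open arc or
the whole circle, the orientation identifies $K^1(X\times G)$ with
$C(X,\ZZ)$, compatibly with inclusions.

\begin{lemma}\label{K}
\begin{itemize}
\item[(i)] If $h$ reverses orientation and $\delta$ is odd, then
$K_0(\cB_h(\delta))=Q(\delta)$. Otherwise
$K_0(\cB_h(\delta))\cong Q(\delta)\oplus\ZZ$. In both cases
$\ker\partial=Q(\delta)$ and $[1]=1\in Q(\delta)$.
\item[(ii)] If $h$ preserves orientation, then the range of $\partial$ is
the group $\ZZ$ of constant functions, and every tracial state $\tau$
satisfies $\tau_*(z)\equiv\rho(h)\,\partial z$ modulo $Q(\delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
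Haar measure identifies the coinvariants of $K^0(X\times\TT)=C(X,\ZZ)$ with
$Q(\delta)$. The range of $\partial$ consists of the $f\in C(X,\ZZ)$ with
$f(x+1)=\deg(h)f(x)$. This gives (i) and the first part of (ii).

For the trace of an invariant probability measure on the subalgebra
$C(\TT)\times_h\ZZ$, Exel's formula \cite{Ex} states that
$\tau_*(z)\equiv\rho(h)\,\partial z$ modulo $\ZZ$. (We fix the sign of
$\partial$ accordingly.) Now $K_0(\cB_h(\delta))$ is generated by
$Q(\delta)$, on which $\tau_*$ is the identity, and by one class $z$ from
this subalgebra with $\partial z=1$.
\end{proof}

For unital algebras, write $\cB\sim\cB'$ if there is an isomorphism
$\Phi:\cB\otimes\cK\to\cB'\otimes\cK$ with $\Phi_*[1]=[1]$.

\begin{lemma}\label{normal}
\begin{itemize}
\item[(i)] If $\cB_h(\delta)\sim\cB_{h'}(\delta')$, then $\delta=\delta'$
and $\cB_{h^n}(\delta/n)\sim\cB_{h'^n}(\delta/n)$ for all $n|\delta$.
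\item[(ii)] If, in addition, $h$ and $h'$ preserve orientation, then
$\partial'\Phi_*=\eps\partial$ for a sign $\eps$, and
$\rho(h)\equiv\eps\rho(h')$ modulo $Q(\delta)$.
\item[(iii)] If $\cB_h(\delta)$ and $\cB_{h'}(\delta')$ are stably
isomorphic, then there are $n|\delta$ and $n'|\delta'$ with
$\cB_{h^n}(\delta/n)\sim\cB_{h'^{n'}}(\delta'/n')$.
\end{itemize}
\end{lemma}
\begin{proof}
The class $[1]$ is divisible by $n$ exactly when $n|\delta$. The quotient
$1/n$ is then unique, and is the class of the unit of the full corner
$\cB_{h^n}(\delta/n)$. This proves (i).

For (ii), note that $\Phi_*$ fixes $Q(\delta)$ and so induces an
automorphism $\eps$ of the quotient $\ZZ$. A tracial state $\tau'$ pulls
back to a tracial state $\tau$ with $\tau_*=\tau'_*\Phi_*$. Apply
Lemma~\ref{K}(ii) to both.

For (iii), observe that $Q(\delta)$ is the set of elements of $K_0$ that
are divisible by infinitely many integers. Hence a stable isomorphism maps
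$Q(\delta)$ onto $Q(\delta')$. It acts there as multiplication by a nonzero
rational number, which is positive because it is the trace of a projection.
Write it as $n/n'$ in lowest terms. Then $n/n'\in Q(\delta')$ and
$n'/n\in Q(\delta)$, so $n'|\delta'$ and $n|\delta$. The class $1/n$ is
sent to $1/n'$, as required.
\end{proof}

\section{The structure of $\cB_h(\delta)$: periodic points}\label{periodic}

Call the pair $(h,\delta)$ \emph{reduced} in either of the following cases.
\begin{itemize}
\item[(a)] $h$ preserves orientation and $\rho(h)$ is rational, with
denominator $q$ prime to $\delta$. We let $O$ be any periodic orbit.
\item[(b)] $h$ reverses orientation and $\delta$ is odd. We put $q=2$ and
let $O$ be the set of the two fixed points.
\end{itemize}
Let $(h,\delta)$ be reduced, put $V=\TT\setminus O$, and choose a component
$I$ of $V$. The components of $V$ are $I,hI,\ldots,h^{q-1}I$. The periodic
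points form the fixed point set $F$ of $h^q$. A component $G$ of
$\TT\setminus F$ is called a \emph{gap}. The map $h^q$ preserves $G$ and
moves all its points in one direction $d(G)=\pm1$. Put
$V_G=\bigcup_jh^jG$. Let $P$ be the quotient space of $I$ in which each gap
in $I$ is collapsed to a point. It need not be Hausdorff, but it inherits a
linear order from $I$.

\begin{lemma}\label{prim}
The maximal ideals of $\cB_h(\delta)$ are the ideals
$\cJ(\TT\setminus O_1)$, where $O_1$ is a periodic orbit. The non-maximal
primitive ideals that lie in the open set $\Prim\cJ(V)$ form a subspace
whose components are the sets $\Prim\cJ(V_G)$, $G\subseteq I$. Collapsing
each of these components to a point turns $\Prim\cJ(V)$ into $P$.
\end{lemma}
\begin{proof}
Since $q\ZZ$ is dense in $X$, the set $X\times O_1$ is minimal for every
periodic orbit $O_1$. If $y$ lies in a gap, the orbit closure of $(x,y)$
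meets $X\times F$ and is not minimal. This proves the first assertion.

It also shows that the subspace in question is the disjoint union of the
open sets $\Prim\cJ(V_G)$. Choose a homeomorphism $\kappa:G\to\RR$ that
conjugates $h^q$ to $t\mapsto t+1$. It identifies the orbit space of
$X\times V_G$ with the compact space
\[
S=(X\times\RR)/\ZZ(q,1).
\]
This space is connected, since the image of $\{0\}\times\RR$ is dense. The
second assertion follows.

The quotient map $X\times V\to\Prim\cJ(V)$ factors through the retraction
onto $X\times I$ that equals $\sigma^{-j}$ on $X\times h^jI$, $0\le j<q$.
So its restriction to $X\times I$ is a quotient map. After the collapsing,
$(x,y)$ and $(x_1,y_1)$ are identified exactly when $y=y_1$ or $y,y_1$ lie
in the same gap. The resulting quotient is $P$.
\end{proof}

An invariant element of $K^1(X\times V)$ is determined by its component on
$X\times I$. This component can be any element of $C(X,\ZZ)$ invariant
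under translation by $q$, that is, any constant. So $\partial$ gives an
isomorphism
\[
\partial_I:K_0(\cJ(V))\to\ZZ .
\]
In case (a) all $q$ components are equal, and the inclusion
$\iota:\cJ(V)\to\cB_h(\delta)$ satisfies
\begin{equation}\label{q}
\partial\circ\iota_*=q\,\partial_I .
\end{equation}

\begin{lemma}\label{direction}
For every gap $G\subseteq I$, the group $K_0(\cJ(V_G))$ is infinite cyclic
and has exactly one positive generator. Its image $e_G\in K_0(\cJ(V))$
satisfies $\partial_Ie_G=\eta\,d(G)$, where the sign $\eta$ depends only on
$q$ and $\delta$.
\end{lemma}
\begin{proof}
As above, the component of $\partial$ on $X\times G$ is an isomorphism
$K_0(\cJ(V_G))\to\ZZ$, and by naturality it is compatible with
$\partial_I$. The map
\[
(x,h^j(y))\mapsto(x,\kappa(y),j)\qquad(y\in G,\ 0\le j<q)
\]
conjugates $\sigma$ on $X\times V_G$ to a model system that depends only on
$q$ and $\delta$. The model is free and proper, so its crossed product is
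Morita equivalent to $C(S)$ \cite{Gr}. The rank map from $K^0(S)\cong\ZZ$
onto $\ZZ$ is bijective, so there is just one positive generator. Let
$\eta$ be the component of its boundary on $X\times\RR\times\{0\}$. The
formula follows because $\kappa$ preserves orientation if $d(G)=1$ and
reverses it if $d(G)=-1$.
\end{proof}

\begin{theorem}\label{per}
Suppose that $h$ has a periodic point and
$\cB_h(\delta)\sim\cB_{h'}(\delta)$. Then $h^n$ and $h'^n$ are flip
conjugate for some $n|\delta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{normal}(i) we may replace $h,h',\delta$ by
$h^n,h'^n,\delta/n$. If $\delta$ is even, we do so with $n=2$, and both
maps then preserve orientation. If $\delta$ is odd, Lemma~\ref{K}(i) shows
that both maps preserve orientation or both reverse it. If both reverse it,
both pairs are in case (b).

If both maps preserve orientation, their rotation numbers are rational by
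Lemma~\ref{normal}(ii), say with denominators $q,q'$. Passing to the powers
of exponent $\gcd(qq',\delta)$ puts both pairs in case (a). A number in
$Q(\delta)$ with denominator prime to $\delta$ is an integer. So
Lemma~\ref{normal}(ii) now gives $\rho(h)=\eps\rho(h')$ in $\TT$, and
$q=q'$.

Let $\Phi$ implement $\cB_h(\delta)\sim\cB_{h'}(\delta)$. We may assume that
it carries $\cJ(V)\otimes\cK$ to $\cJ(V')\otimes\cK$. In case (a) this is a
matter of choosing $O'$, by Lemma~\ref{prim}. In case (b), the simple
quotient at an orbit of length $k\in\{1,2\}$ is the Bunce-Deddens algebra
with $(K_0,[1])=(Q(k\delta),1)$. The fixed points correspond to the
quotients in which $[1]$ is not divisible by $2$, so $\Phi$ matches $O$
with $O'$.

By Lemma~\ref{prim}, $\Phi$ induces a homeomorphism $\chi:P\to P'$ that
maps the gaps onto the gaps, and it carries $\cJ(V_G)\otimes\cK$ to
$\cJ(V_{\chi G})\otimes\cK$. For $z\in P$, the points below $z$ and the
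points above $z$ form two connected (possibly empty) sets. Both are open if
$z$ is a periodic point, and both are closed if $z$ is a gap. Thus $z$ lies
between two other points exactly when it separates them. Hence $\chi$
preserves betweenness and is monotone. After conjugating $h'$ by a
reflection, we may assume that $\chi$ is increasing.

On $K_0(\cJ(V))$ we have $\partial_{I'}\Phi_*=\eps\,\partial_I$ for a sign
$\eps$. In case (a) this is the sign of Lemma~\ref{normal}(ii), by
(\ref{q}). Since $\Phi_*e_G=e_{\chi G}$, Lemma~\ref{direction} gives
$d'(\chi G)=\eps\,d(G)$ for every gap $G\subseteq I$. Put $g=h'^{\eps}$.
Then $g^q$ has the direction $d(G)$ on $\chi G$, and in case (a) we have
$\rho(g)=\rho(h)$.

Define $f:I\to I'$ to be $\chi$ on $F\cap I$ and, on each gap $G$, an
increasing homeomorphism onto $\chi G$ that conjugates $h^q$ to $g^q$. Then
$f$ is an increasing bijection, hence a homeomorphism, and $fh^q=g^qf$.
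Extend $f$ to $h^jI$ as $g^jfh^{-j}$. The extension is increasing on each
arc and satisfies $fh=gf$ on $V$. The arcs $h^jI$ and $g^jI'$ occur in the
same cyclic order: in case (a) the rotation numbers agree, and in case (b)
there are only two arcs. So $f$ extends to a homeomorphism of $\TT$ that
conjugates $h$ to $g$.
\end{proof}

\section{The structure of $\cB_h(\delta)$: Denjoy homeomorphisms}
\label{denjoy}

In this section $h$ and $h'$ are Denjoy homeomorphisms with the same
rotation number $\theta+\ZZ$. We write
\[
R=R(\delta),\quad H=R+\theta R,\quad\Lambda=Q(\delta)+\theta\ZZ,\quad
L_n=\ZZ+n\theta\ZZ .
\]
Consider the locally compact, totally disconnected space
\[
\Omega=\varprojlim_{n|\delta}W/L_n .
\]
For $w\in W$, let $C_n(w)$ be the set of points whose $n$-th coordinate is
$w+L_n$. We call it a \emph{cylinder of level $n$}. The cylinders form a
base of compact open sets, and
\[
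C_n(w)=\bigsqcup_{l=0}^{b-1}C_{nb}(w+ln\theta)\qquad(nb|\delta).
\]
Define
\[
\mu(C_n(w))=\frac1n\in Q(\delta),\qquad
\nu(C_n(w))=\frac wn-\frac\theta2\in\RR/\Lambda .
\]
The second formula makes sense because $L_n\subseteq n\Lambda$. Both
formulas respect the subdivision above, since
\[
\sum_{l=0}^{b-1}\Big(\frac{w+ln\theta}{nb}-\frac\theta2\Big)
=\frac wn-\frac\theta2 .
\]
So $\mu$ and $\nu$ extend to finitely additive functions of compact open
sets, and to homomorphisms on $C_c(\Omega,\ZZ)$. For $v\in\RR/H$, let
$\Omega_v$ be the union of the $C_1(w)$ with $w\in W\cap v$. These clopen
sets partition $\Omega$. The set $\Omega_v$ is compact exactly when
$m_W(v)<\infty$, and then
\begin{equation}\label{total}
\mu(\Omega_v)=m_W(v),\qquad\nu(\Omega_v)=s_W(v)+\Lambda .
\end{equation}

Put $\cJ=\cJ(\TT\setminus\Sigma)$ and
$\cD=C(X\times\Sigma)\times_\sigma\ZZ$. We have an extension
\begin{equation}\label{ext}
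0\to\cJ\to\cB_h(\delta)\to\cD\to0 .
\end{equation}
All nonzero powers of $h$ are minimal on $\Sigma$, so $\cD$ is simple
\cite[Theorem 3.5]{So}. Every minimal set of $\sigma$ projects onto
$\Sigma$ and thus equals $X\times\Sigma$. Hence $\cJ$ is the only maximal
ideal. The map $\mathrm{id}\times\pi$ sends any invariant probability
measure to Haar measure, since $(1,\theta)$ generates a dense subgroup of
$X\times\TT$, and it is one-to-one over the complement of a Haar null set.
So $\cD$ has a unique tracial state $\tau$.

We use the following facts on crossed products of Cantor minimal systems
(\cite{Pu1,Pu2}, see also \cite{GPS}). The algebra $\cD$ is a simple
A$\TT$ algebra of real rank zero and $K_1(\cD)=\ZZ$. The group $K_0(\cD)$
is a quotient of $C(X\times\Sigma,\ZZ)$, and its nonzero positive elements
are those with $\tau_*>0$. By Elliott's theorem \cite{El}, every unital
order isomorphism $K_0(\cD)\to K_0(\cD')$ is induced by an isomorphism
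$\cD\to\cD'$.

The space $\Omega$ parametrizes the $\sigma$-orbits of the arcs
$\{x\}\times G_w$. The orbit of this arc corresponds to
$(w-x_n\theta+L_n)_n$, where $x_n\in\ZZ$ represents $x$ modulo $n$. In
particular, the arcs in $nX\times G_w$ correspond to $C_n(w)$. Choose one
arc $G_w$ in each $h$-orbit and an increasing identification of it with
$\RR$. Then $X\times(\TT\setminus\Sigma)$ becomes
$\ZZ\times\Omega\times\RR$, with $\sigma$ acting by translation in the
first factor. Therefore
\[
\cJ=C_0(\Omega\times\RR)\otimes\cK,\qquad K_0(\cJ)=0,\qquad
K_1(\cJ)=C_c(\Omega,\ZZ).
\]
Let $\Delta:K_0(\cD)\to C_c(\Omega,\ZZ)$ be the exponential map of
(\ref{ext}).

\begin{lemma}\label{KD}
The map $(\Delta,\tau_*)$ is an isomorphism of $K_0(\cD)$ onto
\[
\{(f,t)\in C_c(\Omega,\ZZ)\times\RR:\ \mu(f)=0,\ \nu(f)=t+\Lambda\}.
\]
\end{lemma}
\begin{proof}
Take $n|\delta$ and $w_1<w_2<w_1+1$ in $W$. Let $g$ be the indicator
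function of $nX\times Y$, where $Y$ is the part of $\Sigma$ in the positive
arc from $G_{w_1}$ to $G_{w_2}$. Such functions generate
$C(X\times\Sigma,\ZZ)$. Extend $g$ continuously so that it rises from $0$
to $1$ across $nX\times G_{w_1}$, falls from $1$ to $0$ across
$nX\times G_{w_2}$, and equals $0$ or $1$ elsewhere. Exponentiating, and
fixing the sign of the identification $K_1(C_0(\RR))=\ZZ$ once and for all,
we get
\[
\Delta[g]=1_{C_n(w_2)}-1_{C_n(w_1)},\qquad\tau_*[g]=(w_2-w_1)/n .
\]
So $(\Delta,\tau_*)$ maps into the stated group, and the range of $\Delta$
is $\ker\mu$. By exactness $\ker\Delta=K_0(\cB_h(\delta))$, and by
Lemma~\ref{K} the trace maps this group bijectively onto $\Lambda$. The
lemma follows.
\end{proof}

The next lemma is a standard consequence of extension theory.

\begin{lemma}\label{busby}
If two unital *-homomorphisms $\beta_1,\beta_2:\cD\to M(\cJ')/\cJ'$ agree
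on $K_0$, then they are conjugate by the image of a unitary of $M(\cJ')$.
\end{lemma}
\begin{proof}
We use the absorption theorem of \cite{EK,KN}. It concerns a full unital
extension of a separable nuclear algebra by a separable stable ideal with
the corona factorization property. Its Busby map $\beta$ is conjugate, by a
multiplier unitary, to $\beta\oplus\dot t$ for every unital *-homomorphism
$t$ into the multiplier algebra. (The dot denotes passage to the corona.)
The ideal $\cJ'$ has this property because its nuclear dimension is finite
\cite{Ro}, and the $\beta_i$ are full because $\cD$ is simple and unital.

Since $K_0(\cJ')=0$ and $K_1(\cD)=\ZZ$, the universal coefficient theorem
\cite[23.1]{Bl} gives
$\mathrm{Ext}(\cD,\cJ')=\mathrm{Hom}(K_0(\cD),K_1(\cJ'))$. Hence
$\beta_1\oplus\dot t_1$ and $\beta_2\oplus\dot t_2$ are unitarily
equivalent for some *-homomorphisms $t_i:\cD\to M(\cJ')$. Add to both a
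unital representation $t_0:\cD\to B(\ell^2)\subseteq M(\cJ')$. By
Kasparov's stabilization theorem, the projections $t_i(1)$ then become
equivalent to $1$. Compressing to them, we may assume that the $t_i$ are
unital, with an intertwining unitary $u$ in the corona. The corona has
trivial $K_1$, so $u\oplus1_k$ is homotopic to the identity for some $k$
and lifts to a unitary. After adding $k$ more copies of $t_0$, the two sums
are therefore conjugate by a multiplier unitary. Now apply the absorption
theorem to both.
\end{proof}

A \emph{matching} consists of a homeomorphism $\varphi:\Omega\to\Omega'$, a
unit $\lambda\in R^\times$ and a homomorphism
$\psi:Q(\delta)\to\RR/\Lambda$ such that, with $\eps=\sgn\lambda$,
\begin{equation}\label{match}
|\lambda|\,\mu'(\varphi E)=\mu(E),\qquad
\eps\,\nu'(\varphi E)=\nu(E)+\psi(\mu(E))
\end{equation}
for all compact open sets $E\subseteq\Omega$.

\begin{proposition}\label{reduction}
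If $\cB_h(\delta)\sim\cB_{h'}(\delta)$, then there is a matching. If there
is a matching, then $\cB_h(\delta)\cong\cB_{h'}(\delta)$.
\end{proposition}
\begin{proof}
Let $\Phi$ implement the relation $\sim$. It carries $\cJ\otimes\cK$ to
$\cJ'\otimes\cK$, so it induces a homeomorphism
$\Omega\times\RR\to\Omega'\times\RR$. Passing to components, we get a
homeomorphism $\varphi:\Omega\to\Omega'$. The quotient of $\cJ$ at the line
$\{\omega\}\times\RR$ has $K_1=\ZZ$, and the quotient map induces
evaluation at $\omega$. Hence, on $K_1(\cJ)$,
\[
(\Phi_*f)(\varphi\omega)=\eps(\omega)f(\omega),\qquad\eps(\omega)=\pm1 .
\]
Taking indicator functions for $f$ shows that $\eps$ is locally constant.
By Lemma~\ref{KD} and the naturality of $\Delta$, the map $\Phi_*$ sends
$\ker\mu$ onto $\ker\mu'$. Suppose that $\eps$ takes both values. Then
there are cylinders $C_+,C_-$ of the same level on which it equals $1$ and
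$-1$. The function $1_{C_+}-1_{C_-}\in\ker\mu$ is sent to a nonzero
nonnegative function, which is impossible. So $\eps$ is constant.

Write $\varphi_*f=f\circ\varphi^{-1}$. The surjections $\mu$ and
$\mu'\varphi_*$ onto $Q(\delta)$ have the same kernel, so they differ by a
unit of $R$, which must be positive. This gives the first equation in
(\ref{match}), and we give $\lambda$ the sign $\eps$. The induced map
$K_0(\cD)\to K_0(\cD')$ preserves order and unit, and hence the trace. By
Lemma~\ref{KD}, $\eps\nu'\varphi_*-\nu$ vanishes on $\ker\mu$. So it has the
form $\psi\circ\mu$, and we have a matching.

Conversely, suppose that a matching is given. The homeomorphism
$(\omega,t)\mapsto(\varphi\omega,\eps t)$ gives an isomorphism
$\cJ\to\cJ'$ that induces $\eps\varphi_*$ on $K_1$. By Lemma~\ref{KD},
$(f,t)\mapsto(\eps\varphi_*f,t)$ is a unital order isomorphism
$K_0(\cD)\to K_0(\cD')$. It is induced by an isomorphism $\cD\to\cD'$. These
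two isomorphisms intertwine $\Delta$ and $\Delta'$. They therefore turn the
Busby maps of the two extensions into unital maps $\cD\to M(\cJ')/\cJ'$
that agree on $K_0$. By Lemma~\ref{busby} the extensions are isomorphic.
\end{proof}

It remains to decide when a matching exists.

\begin{proposition}\label{necessary}
If there is a matching, then {\rm(\ref{mult})} and {\rm(\ref{sum})} hold
for some $c$ and $\lambda$.
\end{proposition}
\begin{proof}
Let $(\varphi,\lambda,\psi)$ be a matching, and let $k|\delta$,
$\omega\in C_k(w)$ and $\varphi\omega\in C'_k(w')$. We claim that
\begin{equation}\label{density}
\psi(1/k)\equiv\frac{\lambda^{-1}w'-w}{k}\pmod{Q(\delta)+\theta R}.
\end{equation}
The class on the right does not depend on the choice of $w$ and $w'$. Let
$N|\delta$ be a multiple of $k$. If $1/2\notin R$, we also require
$\delta/N$ to be odd. Choose $w'$ with $\varphi\omega\in C'_N(w')$. Then
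choose a multiple $n|\delta$ of $N$, and $w$, such that $\omega\in C_n(w)$
and $\varphi(C_n(w))\subseteq C'_N(w')$. For some multiple $M|\delta$ of
$n$ and some integers $l_i$,
\[
\varphi(C_n(w))=\bigsqcup_{i=1}^jC'_M(w'+l_iN\theta).
\]
The first equation in (\ref{match}) gives $j=M/(|\lambda|n)$, and the
second gives
\[
\psi(1/n)\equiv\frac{\lambda^{-1}w'-w}{n}
+\eps\,\frac NM\sum_il_i\,\theta+\frac{1-\eps j}{2}\,\theta\pmod\Lambda .
\]
Here $N/M\in Q(\delta/N)$. Also $(1-\eps j)/2\in R$, since $j$ is odd when
$1/2\notin R$. Multiplying by $n/k$, we obtain (\ref{density}) modulo
$Q(\delta)+\theta Q(\delta/N)$. The admissible $N$ are cofinal among the
divisors of $\delta$. So (\ref{ring}) and the irrationality of $\theta$
give the claim.

The class $c(\omega)=\lambda^{-1}w'-w+H$ depends only on $\omega$, because
$\omega$ determines $w$ and $w'$ modulo $L$. Compare (\ref{density}) at two
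points $\omega_1,\omega_2$ and multiply by $k$. We get
\[
c(\omega_1)-c(\omega_2)\subseteq Q(\delta/k)+\theta R
\qquad\text{for every }k|\delta .
\]
By (\ref{ring}) the intersection of these groups is $H$, so $c(\omega)$ is
constant. Since $Q(\delta)+\theta R=\Lambda+H$, the case $k=1$ of
(\ref{density}) lets us choose a representative $c\in\RR$ of this constant
with $\psi(1)=c+\Lambda$.

It follows that $\varphi(\Omega_{v-c})=\Omega'_{\lambda v}$ for all $v$. In
particular, these sets are compact or noncompact together. Now
(\ref{total}) and (\ref{match}) give (\ref{mult}). They also give
(\ref{sum}) modulo $\Lambda$, because
$s_{W+c}(v)=s_W(v-c)+m_W(v-c)\,c$.

Finally, suppose that $m=m_{W+c}(v)$ and $m'=m_{W'}(\lambda v)$ are finite,
and let $w_0\in v$. Since $m=\eps\lambda m'$, the difference of the two
sides of (\ref{sum}) is congruent modulo $H$ to
\[
m(w_0-\theta/2)-\eps m'(\lambda w_0-\theta/2)
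=-\eps m'\,\frac{\lambda-1}{2}\,\theta .
\]
This lies in $H$ by (\ref{half}). As $H\cap\Lambda=R+\theta\ZZ$, we obtain
(\ref{sum}).
\end{proof}

For the converse we first consider the case $Q(\delta)=R$, in which every
prime dividing $\delta$ has infinite exponent. Then $\Lambda\subseteq H$.
For $v=w_0+H$ put
\[
\Gamma_v=\{(r,t+\Lambda):\ r\in R,\ t\in r(w_0-\theta/2)+H\}.
\]
This is a group. It contains the values of $(\mu,\nu)$ on compact open
subsets of $\Omega_v$, since for $w\in v$ and $n|\delta$ we have, by
(\ref{half}),
\[
\frac wn-\frac\theta2-\frac1n\Big(w_0-\frac\theta2\Big)
=\frac{w-w_0}{n}+\frac{n^{-1}-1}{2}\,\theta\in H .
\]
The following lemma is a version of Akin's subset condition.

\begin{lemma}\label{subset}
Assume that $Q(\delta)=R$. Let $E\subseteq\Omega_v$ be compact and open,
and let $(r,z)\in\Gamma_v$ with $0<r<\mu(E)$. Then $E$ has a compact open
subset $E_0$ with $\mu(E_0)=r$ and $\nu(E_0)=z$.
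\end{lemma}
\begin{proof}
Choose $n|\delta$ such that $nr\in\ZZ$ and $E$ is a union of cylinders of
level $n$. Let $E_1$ be the union of $nr$ of them. Then $z-\nu(E_1)$ lies
in $H/\Lambda$, so it equals $a\theta+\Lambda$ for some $a\in R$. Pick
$C_n(w_1)\subseteq E_1$ and $C_n(w_2)\subseteq E\setminus E_1$, and write
$w_2-w_1=r_1+r_2\theta$ with $r_1,r_2\in R$. Choose an integer $j\ge1$ with
$jr_2/n\in\ZZ$, and then $b|\delta$ with $b>j$ and $ba\in\ZZ$. Note that
$nb|\delta$.

Let $Z$ be a $j$-element subset of $\{0,\ldots,b-1\}$. Remove from $E_1$
the cylinders $C_{nb}(w_1+ln\theta)$ with $0\le l<j$, and add the cylinders
$C_{nb}(w_2+ln\theta)$ with $l\in Z$. This leaves $\mu$ unchanged and
changes $\nu$ by
\[
\Big(\frac{jr_2}{n}-\frac{j(j-1)}{2}+\sum_{l\in Z}l\Big)\frac\theta b
+\Lambda .
\]
As $Z$ varies, $\sum_{l\in Z}l$ runs through $j(b-j)+1\ge b$ consecutive
integers. So we can make the integer in parentheses congruent to $ba$
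modulo $b$.
\end{proof}

\begin{proposition}\label{sufficient}
If {\rm(\ref{mult})} and {\rm(\ref{sum})} hold for some $c$ and $\lambda$,
then $\cB_h(\delta)\cong\cB_{h'}(\delta)$.
\end{proposition}
\begin{proof}
Adding a constant to $\pi$, we may assume that $c=0$. By
Proposition~\ref{reduction} it is enough to find, for each $v$ with
$m_W(v)\ne0$, a homeomorphism $\varphi:\Omega_v\to\Omega'_{\lambda v}$ that
satisfies (\ref{match}) with $\psi=0$.

Suppose first that $Q(\delta)=R$. The map
$(r,z)\mapsto(|\lambda|r,\eps z)$ carries $\Gamma_{\lambda v}$ onto
$\Gamma_v$, because
\[
\eps r(\lambda w_0-\theta/2)-|\lambda|r(w_0-\theta/2)
=\eps r\,\frac{\lambda-1}{2}\,\theta\in H .
\]
Say that nonempty compact open sets $E\subseteq\Omega_v$ and
$E'\subseteq\Omega'_{\lambda v}$ are \emph{paired} if
$|\lambda|\mu'(E')=\mu(E)$ and $\eps\nu'(E')=\nu(E)$. Given paired sets and
a finite clopen partition of one of them, we can partition the other into
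pieces paired with the given ones. Indeed, Lemma~\ref{subset} supplies the
pieces one at a time, and the last piece is paired by additivity.

Refine in this way alternately on the two sides, each time using cylinders
whose level is a multiple of the next term of a cofinal sequence of
divisors of $\delta$. The resulting correspondence of partitions is an
isomorphism between the Boolean algebras of clopen subsets of $E$ and $E'$.
It defines a homeomorphism $E\to E'$ that satisfies (\ref{match}) with
$\psi=0$.

If $m_W(v)<\infty$, then $\Omega_v$ and $\Omega'_{\lambda v}$ are paired by
(\ref{total}), and we are done. Otherwise both spaces consist of countably
infinitely many cylinders of level $1$. Alternating between the two sides,
take the unused part of the first such cylinder that is not yet exhausted.
By Lemma~\ref{subset} it can be paired with an unused set on the other
side, where there are unused compact open sets of arbitrarily large
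measure. This splits the two spaces into countably many paired sets, and we
combine the corresponding homeomorphisms.

In general, write $\delta=\delta_0\delta_\infty$, where $\delta_\infty$ is
the product of the infinite prime powers in $\delta$ and $\delta_0$ is prime
to it. Then $Q(\delta_\infty)=R$. Let $\Omega^\infty_v$ and
$\Omega'^{\infty}_{\lambda v}$ be the spaces built from $\delta_\infty$. We
have a homeomorphism $\varphi^\infty$ between them that satisfies
(\ref{match}) for $\delta_\infty$, with $\psi=0$. (If $\delta_\infty=1$,
both spaces are single points, and this is just (\ref{mult}) and
(\ref{sum}).)

For $k|\delta_0$ put $H_k=R+k\theta R$. Since $R/kR=\ZZ/k\ZZ$, for
$n|\delta_\infty$ we have $L_n\cap H_k=L_{kn}$ and $L_n+H_k=H$. Hence the
natural map
\[
(W\cap v)/L_{kn}\to(v/H_k)\times\big((W\cap v)/L_n\big)
\]
is bijective, and
$\Omega_v=(\varprojlim_kv/H_k)\times\Omega_v^\infty$. The same holds for
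$\Omega'_{\lambda v}$. Let $\varphi$ be multiplication by $\lambda$ on the
first factor and $\varphi^\infty$ on the second.

We check (\ref{match}) on a cylinder $C_{kn}(w)$. Its image is a disjoint
union of cylinders $C'_{kM}(w'_i)$, $1\le i\le j$, where
\[
M|\delta_\infty,\qquad w'_i\in\lambda w+H_k,\qquad|\lambda|j/M=1/n .
\]
The equation for $\mu$ follows. Put
\[
y=\frac\eps M\sum_iw'_i-\frac wn,\qquad a=\frac{\eps j-1}{2}.
\]
The equation for $\nu$ says that $y/k-a\theta\in\Lambda$, and the
corresponding equation for $\varphi^\infty$ says that
$y-a\theta\in R+\theta\ZZ$. Since $H_k$ is an $R$-module, $y\in H_k$. Write
$y=r_1+kr_2\theta$ with $r_1,r_2\in R$. Then $kr_2-a\in\ZZ$.

The integer $j$ is a unit of $R$, so $a\in R$ by (\ref{half}). If
$a\notin\ZZ$, then $1/2\in R$ and $k$ is odd. Thus $(k-1)a\in\ZZ$ in every
case, and so $k(r_2-a)\in\ZZ$. But $r_2-a\in R$ has denominator prime to
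$k$, so $r_2-a\in\ZZ$. Hence $y/k-a\theta=r_1/k+(r_2-a)\theta$ lies in
$\Lambda$.
\end{proof}

\section{Classification and examples}\label{class}

\begin{theorem}\label{main}
Let $h,h'$ be arbitrary homeomorphisms of $\TT$ and let $\delta,\delta'$ be
infinite supernatural numbers.
\begin{itemize}
\item[(i)] $\cB_h(\delta)\cong\cB_{h'}(\delta')$ if and only if
$\delta=\delta'$ and, for some $n|\delta$, the homeomorphisms $h^n$ and
$h'^n$ are $R(\delta)$-equivalent.
\item[(ii)] $\cB_h(\delta)$ and $\cB_{h'}(\delta')$ are stably isomorphic
if and only if there are $n|\delta$ and $n'|\delta'$ such that
$\delta/n=\delta'/n'$ and the homeomorphisms $h^n$ and $h'^{n'}$ are
$R(\delta)$-equivalent.
\end{itemize}
If $h$ is not a Denjoy homeomorphism, then ``$R(\delta)$-equivalent'' means
``flip conjugate'' in both statements.
\end{theorem}
\begin{proof}
Suppose that $\delta/n=\delta'/n'$ and that $h^n$ and $h'^{n'}$ are
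$R(\delta)$-equivalent. Then
$\cB_{h^n}(\delta/n)\cong\cB_{h'^{n'}}(\delta'/n')$, by Lemma~\ref{power}
or by Proposition~\ref{sufficient} (after inverting $h'$ if necessary).
Passing to matrix algebras by Lemma~\ref{power} proves the ``if'' parts.

For the ``only if'' parts, by Lemma~\ref{normal}(i) and (iii) it suffices
to show the following: if $\cB_h(\delta)\sim\cB_{h'}(\delta)$, then $h^n$
and $h'^n$ are $R(\delta)$-equivalent for some $n|\delta$. If either map
has a periodic point, this is Theorem~\ref{per}. Otherwise both preserve
orientation and have irrational rotation numbers. By Lemma~\ref{normal} we
may pass to powers, and possibly invert $h'$, so that $\rho(h)=\rho(h')$.
Each algebra is simple exactly when its homeomorphism is conjugate to the
rotation by this angle. So either $h$ and $h'$ are conjugate, or both are
Denjoy homeomorphisms. In the second case
Propositions~\ref{reduction} and~\ref{necessary} complete the proof.
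\end{proof}

By Denjoy's theorem, the last sentence of Theorem~\ref{main} applies to all
$C^2$ diffeomorphisms. Write $\cB_\theta(\delta)$ for the algebra of the
rotation by $\theta$. Two rotations are flip conjugate exactly when their
angles agree in $\TT$ up to sign. So we get the following extension of
\cite[Corollary 4.2]{So}.

\begin{corollary}
Let $\theta,\theta'$ be any real numbers. Then
$\cB_\theta(\delta)\cong\cB_{\theta'}(\delta')$ if and only if
$\delta=\delta'$ and one of the numbers $\theta\pm\theta'$ lies in
$Q(\delta)$. The algebras are stably isomorphic if and only if there are
$n|\delta$ and $n'|\delta'$ such that $\delta/n=\delta'/n'$ and one of the
numbers $n\theta\pm n'\theta'$ is an integer.
\end{corollary}

We can also say exactly when the algebra determines the dynamics.

\begin{corollary}\label{rigid}
\begin{itemize}
\item[(i)] Suppose that every prime has finite exponent in $\delta$. Then,
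for all $h$ and $h'$, we have $\cB_h(\delta)\cong\cB_{h'}(\delta)$ if and
only if $h^n$ and $h'^n$ are flip conjugate for some $n|\delta$.
\item[(ii)] Suppose that some prime has infinite exponent in $\delta$, and
let $\theta$ be irrational. There are continuum many Denjoy homeomorphisms
$h$ with rotation number $\theta$, no two of which have flip conjugate
positive powers, whose algebras $\cB_h(\delta)$ are all isomorphic.
\end{itemize}
\end{corollary}
\begin{proof}
In (i) we have $R(\delta)=\ZZ$, and $\ZZ$-equivalence is flip conjugacy. In
(ii) the group $H/L$ is countably infinite. So there are continuum many
sets $W\subseteq H$ that are unions of infinitely many cosets of $L$, and
each comes from a Denjoy homeomorphism. For each of them $m_W(H)=\infty$,
and $m_W$ vanishes on the other cosets of $H$. Hence the algebras are
isomorphic. If positive powers of two of these homeomorphisms are flip
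conjugate, then $W'=\pm W+c$ by Markley's theorem, and necessarily $c\in H$.
This relation has countable classes, and we choose one set from each class.
\end{proof}

We end with two examples that have finitely many orbits of wandering
intervals. Let $p$ be a prime and $\delta=p^\infty$.

Take $W=L$ and $W'=p^{-1}\ZZ+\theta\ZZ$. Then (\ref{mult}) and (\ref{sum})
hold with $\lambda=1/p$ and $c=(1-p)\theta/2\in H$. The two homeomorphisms
have $1$ and $p$ orbits of wandering intervals, and their algebras are
isomorphic.

Next take $t\notin\QQ+\theta\QQ$, $W=L\cup(t+L)$ and
$W'=L\cup(t+\theta/p+L)$. For each $n|\delta$, the $n$-th powers have the
same multiplicities: $n$ on $H$ and on $t+H$, and $0$ elsewhere. If these
powers were $R(\delta)$-equivalent, their differences $s(t+H)-s(H)$ would
agree up to sign. These differences are $nt$ and $nt+n\theta/p$ modulo
$R(\delta)+n\theta\ZZ$, and they do not agree up to sign. So the algebras
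are not isomorphic, and condition (\ref{sum}) cannot be omitted.

\begin{thebibliography}{99}

\bibitem{Ak} E. Akin, \emph{Good measures on Cantor space}, Trans. Amer.
Math. Soc. 357 (2005), 2681--2722.

\bibitem{Be} J. Bell, \emph{Crossed product C*-algebras associated with
non-minimal actions on the circle}, arXiv:2604.18410.

\bibitem{Bl} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{BD} J. Bunce and J. Deddens, \emph{A family of simple C*-algebras
related to weighted shift operators}, J. Funct. Anal. 19 (1975), 13--24.

\bibitem{El} G. A. Elliott, \emph{On the classification of C*-algebras of
real rank zero}, J. Reine Angew. Math. 443 (1993), 179--219.

\bibitem{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract
Voiculescu-Brown-Douglas-Fillmore absorption theorem}, Pacific J. Math. 198
(2001), 385--409.

\bibitem{Ex} R. Exel, \emph{Rotation numbers for automorphisms of
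C*-algebras}, Pacific J. Math. 127 (1987), 31--89.

\bibitem{GPS} T. Giordano, I. Putnam and C. Skau, \emph{Topological orbit
equivalence and C*-crossed products}, J. Reine Angew. Math. 469 (1995),
51--111.

\bibitem{Gr} P. Green, \emph{C*-algebras of transformation groups with
smooth orbit space}, Pacific J. Math. 72 (1977), 71--97.

\bibitem{Ka} O. Karpel, \emph{Good measures on locally compact Cantor
sets}, arXiv:1204.0027.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern
theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{KTT} S. Kawamura, H. Takemoto and J. Tomiyama, \emph{State
extensions in transformation group C*-algebras}, Acta Sci. Math. (Szeged)
54 (1990), 191--200.

\bibitem{KN} D. Kucerovsky and P. W. Ng, \emph{The corona factorization
property and approximate unitary equivalence}, Houston J. Math. 32 (2006),
531--550.

\bibitem{LM} H. Lin and H. Matui, \emph{Minimal dynamical systems on the
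product of the Cantor set and the circle}, Comm. Math. Phys. 257 (2005),
425--471.

\bibitem{Ma} N. G. Markley, \emph{Homeomorphisms of the circle without
periodic points}, Proc. London Math. Soc. (3) 20 (1970), 688--698.

\bibitem{Pu1} I. Putnam, \emph{The C*-algebras associated with minimal
homeomorphisms of the Cantor set}, Pacific J. Math. 136 (1989), 329--353.

\bibitem{Pu2} I. Putnam, \emph{On the topological stable rank of certain
transformation group C*-algebras}, Ergodic Theory Dynam. Systems 10 (1990),
197--207.

\bibitem{PSS} I. Putnam, K. Schmidt and C. Skau, \emph{C*-algebras
associated with Denjoy homeomorphisms of the circle}, J. Operator Theory 16
(1986), 99--126.

\bibitem{Ri} N. Riedel, \emph{Classification of the C*-algebras associated
with minimal rotations}, Pacific J. Math. 101 (1982), 153--161.

\bibitem{Ro} L. Robert, \emph{Nuclear dimension and $n$-comparison},
M\"unster J. Math. 4 (2011), 65--71.

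\bibitem{So} B. Solel, \emph{Limit C*-algebras associated with an
automorphism}, arXiv:math/0312089.

\bibitem{Wi} D. P. Williams, \emph{Crossed products of C*-algebras}, Math.
Surveys Monogr. 134, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
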